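\documentclass{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{question}[equation]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GKdim}{GKdim}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Automorphism groups and cancellation of graded algebras]
{Automorphism Groups and Cancellation\\
of graded algebras via birational geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the automorphism problem and the cancellation problem for
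connected graded domains through their function division algebras.
In Gelfand-Kirillov dimension three we determine exactly which
birational classes contain a non-cancellative algebra. We prove the
graded case of a conjecture of Tang, Venegas Ram\'irez and Zhang. We
show that the three-dimensional PI Sklyanin algebras and their
Veronese subrings are cancellative and have only graded automorphisms.
We also construct a non-cancellative noetherian domain whose center
is cancellative.
\end{abstract}

\maketitle

\section*{Introduction}

Two basic questions about an algebra $A$ are what its automorphisms
are, and whether it can be recovered from $A[t]$. Both are hard for
commutative polynomial rings. In characteristic zero, cancellation was
recently shown to fail for the polynomial ring in four or more
variables \cite{Op, ADWW}. This puts the focus on dimension three.

For noncommutative algebras that satisfy a polynomial identity (PI),
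the main tool has been the discriminant. Ceken-Palmieri-Wang-Zhang
used it to compute automorphism groups \cite{CPWZ1, CPWZ2}, and
Bell-Zhang used it to prove cancellation \cite{BZ}. Chan-Young-Zhang
extended both applications to many Veronese subrings of skew
polynomial rings \cite{CYZ}. The method needs a divisor along which
$A$ is not Azumaya, and important algebras have none. The quadratic PI
Sklyanin algebras of dimension three are of this kind \cite{WWY}.
Tang-Venegas Ram\'irez-Zhang asked which Artin-Schelter regular
algebras of dimension three are cancellative. They proved that those
generated in degree one are cancellative if they are \emph{not} PI, and
that the same holds for their Veronese subrings \cite{TVZ}.

In this paper we use a birational invariant in place of the
discriminant. It treats an algebra, its Veronese subrings and all of
its other birational models at the same time.

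Throughout, the base field $\Bbbk$ is algebraically closed of
characteristic zero. A \emph{graded domain} is a finitely generated
connected graded domain $A$ with $2\leq\GKdim A<\infty$. Inverting its
nonzero homogeneous elements gives a ring $Q_{gr}(A)$. The degree zero
part $Q_0(A)$ of this ring is the \emph{function division algebra} of
$A$. Two graded domains are \emph{birational} if their function
division algebras are isomorphic.

\begin{definition}\label{def0.1}
An algebra $A$ is \emph{cancellative} if $A[t]\cong B[t]$ implies
$A\cong B$. It is \emph{strongly cancellative} if, for every $d$,
$A[t_1,\dots,t_d]\cong B[t_1,\dots,t_d]$ implies $A\cong B$.
\end{definition}

\begin{definition}\label{def0.2}
A division algebra is \emph{ruled} if it is the quotient division ring
$D_0(s;\sigma,\delta)$ of an Ore extension $D_0[s;\sigma,\delta]$,
where $D_0$ is a division algebra and $\sigma$ is an automorphism.
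We omit $\delta$ from the notation when it is zero.
\end{definition}

Our main result solves the cancellation problem in dimension three at
the level of birational classes.

\begin{theorem}\label{thm0.3}
Let $A$ be a graded domain with $\GKdim A=3$. The following are
equivalent.
\begin{enumerate}
\item[(a)] Every graded domain of Gelfand-Kirillov dimension three
that is birational to $A$ is cancellative.
\item[(b)] $Q_0(A)$ is not of the form $K(s;\sigma)$, where $K$ is the
function field of a curve and $\sigma$ has finite order.
\end{enumerate}
\end{theorem}

No noetherian or homological hypothesis is needed, and $A$ need not be
generated in degree one. Theorem \ref{thm0.3} follows from the next
two theorems, which hold in every dimension. We view $\Bbbk^\times$ as
the subgroup of $\Aut(A)$ that defines the grading.

\begin{theorem}\label{thm0.4}
Let $A$ be a graded domain. If $Q_0(A)$ is not ruled, then the
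following hold.
\begin{enumerate}
\item[(1)] Every automorphism of $A$ is graded, and
$\Aut(A)/\Bbbk^\times$ is finite.
\item[(2)] $A$ is cancellative.
\end{enumerate}
For PI algebras there is a converse.
\begin{enumerate}
\item[(3)] If $A$ is PI and $Q_0(A)$ is ruled, then $A$ is birational
to a noetherian PI graded domain that is not cancellative and has an
automorphism that is not graded.
\end{enumerate}
\end{theorem}

It is conjectured in \cite[Conjecture 0.4]{TVZ} that a noetherian
finitely generated prime algebra is cancellative if its center $Z(A)$
has dimension at most one, or if it has dimension three and is not PI.
We prove the first statement for connected graded algebras, and the
second for graded domains, with a stronger conclusion. This contains
\cite[Theorems 0.2 and 0.3, Corollary 0.5]{TVZ}.

\begin{theorem}\label{thm0.5}
Let $A$ be a connected graded prime algebra with $\GKdim Z(A)\leq 1$.
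Then $A$ is strongly cancellative. In particular, every graded domain
of Gelfand-Kirillov dimension less than four that is not PI is strongly
cancellative.
\end{theorem}

The function field of a commutative projective space is ruled, but
its noncommutative analogues often are not. Theorem \ref{thm3.2} gives a
criterion for this that applies to noetherian PI Artin-Schelter
regular algebras of any dimension $n\geq 3$. It leads to the following
result. The algebras in it are recalled in Section 3.

\begin{theorem}\label{thm0.6}
Let $S$ be one of the following algebras.
\begin{enumerate}
\item[(a)] A three-dimensional PI Sklyanin algebra, quadratic or cubic.
\item[(b)] A general graded Clifford algebra of odd dimension $n\geq3$.
\end{enumerate}
Let $A$ be a graded domain birational to $S$, for example a Veronese
subring $S^{(v)}$ with $v\geq1$. Then the following statements hold.
\begin{enumerate}
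\item[(1)] Every automorphism of $A$ is graded, and
$\Aut(A)/\Bbbk^\times$ is finite.
\item[(2)] $A$ is cancellative.
\item[(3)] In case {\rm (a)}, if the translation defining $S$ has order
greater than $3$, then $\Aut(S)/\Bbbk^\times\cong(\Z/(r))^2$, where
$r=\dim S_1$.
\end{enumerate}
\end{theorem}

Our last result concerns the role of the center. It has been asked
whether an affine noetherian domain is cancellative whenever its center
is affine and cancellative; see \cite[Question 0.1]{LWZ},
\cite[Conjecture 2.1]{BHHV} and the survey \cite[Section 2.3]{HTW}.
The answer is negative, even in characteristic zero.

\begin{theorem}\label{thm0.7}
There is an affine noetherian domain with center $\Bbbk[x,y]$ that is
not cancellative.
\end{theorem}

Two problems are left unsolved. We do not prove the conjecture of
\cite{TVZ} for ungraded algebras. Also, Theorem \ref{thm0.3} does not
decide cancellation for a given algebra in one of the exceptional
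birational classes. In particular, we cannot answer the following case
of \cite[Question 0.5]{CYZ} and \cite[Question 0.8]{TVZ}.

\begin{question}\label{que0.8}
Let $q\neq1$ be a root of unity. Is $\Bbbk_q[x_1,x_2,x_3]$ cancellative?
\end{question}

By Theorem \ref{thm0.3}, a positive answer cannot come from the
function division algebra alone.

Several ideas used below come from earlier work. In the commutative
case, the passage from group actions to ruledness goes back to
Matsumura \cite{Ma}, and it was made precise for affine cones by
Kishimoto-Prokhorov-Zaidenberg \cite{KPZ}. The argument of Section 4
adapts one of Flenner-Zaidenberg \cite{FZ} and Arzhantsev-Gaifullin
\cite{AG}. Using divisors to tell function division algebras apart is
an idea of Artin \cite{Ar}. The examples of Section 6 rest on a unit
that lifts only after a variable is added, a device also used by
Dubouloz-Moser-Jauslin-Poloni \cite{DMP}.

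Section 1 contains definitions and the results that we quote. Section 2
relates ruled division algebras to derivations, gradings and
ramification. In Section 3 we compute the ramification of some regular
algebras. Automorphism groups are treated in Section 4 and cancellation
in Section 5. Section 6 constructs the non-cancellative algebras and
completes the proofs of Theorems \ref{thm0.3}, \ref{thm0.4} and
\ref{thm0.7}.

\section{Definitions}

Let $A$ be a graded domain. After rescaling the grading, we always
assume that the degrees occurring in $A$ generate $\Z$. A domain of
finite Gelfand-Kirillov dimension is an Ore domain. Comparing leading
terms shows that the nonzero homogeneous elements of $A$ form an Ore
set, and the same holds for any $\Z^2$-grading of $A$.

Let $N$ be a $\Z$-graded algebra in which every nonzero homogeneous
element is invertible. Then $N_0$ is a division algebra, and either
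$N=N_0$ or $N=N_0[u^{\pm1};\sigma]$ with $u$ homogeneous of positive
degree. In particular,
\begin{equation}\label{E1.0.1}\tag{E1.0.1}
Q_{gr}(A)=Q_0(A)[u^{\pm1};\tau],\qquad \deg u=1.
\end{equation}
Note that $Q_0(A^{(v)})=Q_0(A)$ for every $v\geq1$.

An algebra is \emph{LND-rigid} if it has no nonzero locally nilpotent
derivation. The next two lemmas are standard.

\begin{lemma}\label{lem1.1}
Let $\partial$ be a derivation of an algebra $Q$ with kernel $C$, and
suppose that $\partial(s)=1$. Then $\delta:=[s,-]$ preserves $C$, and
the elements of $Q$ killed by a power of $\partial$ form the Ore
extension $C[s;\delta]$.
\end{lemma}

\begin{proof}
For $c\in C$ we have $\partial([s,c])=[1,c]=0$. If
$\partial^{n+1}(a)=0$, then $\partial^n$ kills
$a-\partial^n(a)s^n/n!$. By induction, $a\in\sum_{i\leq n}Cs^i$. The
sum is direct because $\partial^n(\sum_{i\leq n}c_is^i)=n!\,c_n$.
\end{proof}

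\begin{lemma}\label{lem1.2}
Suppose that a graded domain $A$ has no nonzero homogeneous locally
nilpotent derivation. Then every locally finite derivation of $A$ is
homogeneous of degree zero. As a consequence, $A$ is LND-rigid.
\end{lemma}

\begin{proof}
Let $\partial\neq0$ be locally finite. Since $A$ is finitely generated,
$\partial$ is a finite sum $\partial_a+\dots+\partial_b$ of homogeneous
derivations, with $\deg\partial_i=i$ and $\partial_a,\partial_b\neq0$.
A derivation of negative degree is locally nilpotent, so $a\geq0$. For
homogeneous $x$, the element $\partial_b^n(x)$ is the component of
$\partial^n(x)$ in degree $\deg x+nb$. If $b>0$, local finiteness
forces it to vanish for large $n$, a contradiction. So $a=b=0$.
\end{proof}

We will use the following known results.

\begin{lemma}\label{lem1.3}
\begin{enumerate}
\item[(1)] \cite[Theorem 3.6]{BZ} A finitely generated LND-rigid domain
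of finite Gelfand-Kirillov dimension is cancellative.
\item[(2)] \cite[Corollary 2]{SmZ} If $A$ is a finitely generated Ore
domain that is not PI, then $\GKdim Z(A)\leq\GKdim A-2$.
\item[(3)] \cite[Theorem 3.3 and Corollary 3.4]{AEH} Let $Z$ be an
affine commutative domain of dimension at most one. If
$Z[t_1,\dots,t_d]=Z'[s_1,\dots,s_d]$, then either $Z=Z'$, or both $Z$
and $Z'$ are polynomial rings in one variable.
\end{enumerate}
\end{lemma}

Let $L$ be a finitely generated field of transcendence degree $m$ over
$\Bbbk$. A \emph{prime divisor} of $L$ is a discrete valuation $v$ of
$L/\Bbbk$ whose residue field has transcendence degree $m-1$. Its
\emph{genus} is $\dim H^0(V,\Omega_V^{m-1})$, where $V$ is a smooth
projective model of the residue field.

\begin{definition}\label{def1.4}
A finite-dimensional central division $L$-algebra $D$ is
\emph{ramified} at a prime divisor $v$ if it has no order that is
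Azumaya over the valuation ring $\cO_v$.
\end{definition}

\section{Properties of ruled division algebras}

The first two lemmas show that extra symmetry of $A$ produces a ruling
of $Q_0(A)$.

\begin{lemma}\label{lem2.1}
If a graded domain $A$ is not LND-rigid, then $Q_0(A)$ is ruled.
\end{lemma}

\begin{proof}
By Lemma \ref{lem1.2}, $A$ has a nonzero homogeneous locally nilpotent
derivation $\partial$. Extend it to $Q:=Q_{gr}(A)$ and let $C$ be its
kernel in $Q$. Then $C$ is graded, and its nonzero homogeneous elements
are invertible in $C$. Choose a homogeneous $a\in A$ with
$\partial(a)\neq0=\partial^2(a)$. Put $s=a\,\partial(a)^{-1}$ and
$m=\deg s$. Then $\partial(s)=1$, and Lemma \ref{lem1.1} gives
$$A\subseteq N:=C[s;\delta]\subseteq Q.$$

Suppose that $C=C_0$. Then $C\cap A=\Bbbk$, so $s\in A$, and
$A=\Bbbk[s]$ by Lemma \ref{lem1.1}. This contradicts $\GKdim A\geq2$.
Hence $C=D_0[u^{\pm1};\sigma]$, where $D_0$ is a division algebra and
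$e:=\deg u>0$. Thus
$$N=\bigoplus_{i\in\Z,\ j\geq0}D_0u^is^j.$$
The degrees occurring in $A$ generate $\Z$, so $\gcd(e,m)=1$. It
follows that $N$ is nonzero in every degree.

Every element of $Q_0(A)$ has the form $bc^{-1}$ with $b,c\in A$
homogeneous of the same degree. Multiplying $b$ and $c$ on the right by
a nonzero element of $N$ of the opposite degree, we see that $Q_0(A)$
is the quotient division ring of $N_0$. It remains to identify $N_0$.

If $e=1$, put $y=u^{-m}s$. For $d\in D_0$ we have
$$yd=\sigma^{-m}(d)\,y+u^{-m}\delta(d),\qquad u^{-m}\delta(d)\in C_0=D_0.$$
The leading term of $y^j$ as a polynomial in $s$ is $u^{-mj}s^j$.
Therefore $N_0=\bigoplus_{j\geq0}D_0y^j$ is an Ore extension of $D_0$.

If $e>1$, then $\delta$ shifts degrees by $m\notin e\Z$, while $C$ is
concentrated in degrees divisible by $e$. So $\delta=0$, and
$N_0=D_0[y;\sigma^{-m}]$ with $y=u^{-m}s^e$.
\end{proof}

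\begin{lemma}\label{lem2.2}
Suppose that the grading of a graded domain $A$ is the first component
of a $\Z^2$-grading whose support generates a group of rank two. Then
$Q_0(A)$ is ruled.
\end{lemma}

\begin{proof}
Let $N\subseteq Q_{gr}(A)$ be obtained by inverting the nonzero
$\Z^2$-homogeneous elements of $A$. Let $N_0$ be its degree zero part
for the original grading. As in the last proof, $Q_0(A)$ is the
quotient division ring of $N_0$. The second grading of $N_0$ is
nontrivial by hypothesis, and its nonzero homogeneous elements are
invertible. So $N_0=D_0[y^{\pm1};\sigma]$ for a division algebra $D_0$.
\end{proof}

Next we consider the PI case.

\begin{lemma}\label{lem2.3}
Let $D_0$ be a division algebra.
\begin{enumerate}
\item[(1)] Suppose that $N=D_0[u^{\pm1};\sigma]$ is PI, and grade it by
powers of $u$. Then $Z(N)=L_0[y^{\pm1}]$, where $L_0$ is a field and
$y$ is homogeneous of positive degree. Moreover, $N$ is Azumaya over
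$Z(N)$ and has a finite homogeneous basis containing $1$.
\item[(2)] If $D_0[s;\sigma,\delta]$ is PI, then it equals
$D_0[u;\sigma']$ for some $u$ and some automorphism $\sigma'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The center is graded, and its nonzero homogeneous elements are
invertible. If it were concentrated in degree zero, it would be a
field. Then $N$ would be artinian by Posner's theorem, which is false.
So $Z(N)=L_0[y^{\pm1}]$. Over this ring, every nonzero homogeneous
element of a graded module extends to a homogeneous basis. By Posner's
theorem, $N$ has finite rank and becomes central simple over $L_0(y)$.
Hence the determinant of
$$N\otimes_{Z(N)}N^{op}\longrightarrow\End_{Z(N)}(N),$$
computed in homogeneous bases, is nonzero and homogeneous. It is
therefore a unit, and $N$ is Azumaya.

(2) Suppose that $\sigma(c)\neq c$ for some $c\in Z(D_0)$. Then
$$u:=sc-cs=(\sigma(c)-c)s+\delta(c)$$
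has degree one in $s$ and satisfies $ud=\sigma(d)u$ for all $d\in D_0$.
Otherwise $\sigma$ is inner by the Skolem-Noether theorem, since $D_0$
is PI. Multiplying $s$ by a unit, we may assume that $\sigma=1$. If
$\delta$ were not inner, then $D_0[s;\delta]$ would be simple
\cite[Theorem 1.8.4]{MR}, hence artinian by Kaplansky's theorem. So
$\delta=[d,-]$ for some $d\in D_0$, and we take $u=s-d$.
\end{proof}

Let $A$ be a PI graded domain. The center of its quotient division ring
is a finitely generated field of transcendence degree $\GKdim A$. By
Lemma \ref{lem2.3}(1) applied to \eqref{E1.0.1}, the center of $Q_0(A)$
is then finitely generated of transcendence degree $\GKdim A-1$.

\begin{lemma}\label{lem2.4}
Let $X$ be a smooth projective variety of dimension $m\geq2$ with
$H^0(X,\Omega_X^{m-1})=0$. Let $D$ be a finite-dimensional central
division algebra over $L=\Bbbk(X)$. If $D$ is ramified at a prime
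divisor $v$ of positive genus, then $D$ is not ruled.
\end{lemma}

\begin{proof}
Suppose that $D$ is ruled. By Lemma \ref{lem2.3}, we have $L=L_0(y)$,
and $D$ has an Azumaya order over $L_0[y^{\pm1}]$. Let $Y$ be a smooth
projective model of $L_0$, and let $V$ be the center of $v$ on
$Y\times\PP^1$.

If $V$ has codimension at least two, then the residue field of $v$ is
the function field of a ruled variety, by Abhyankar's theorem
\cite[Section VI.1]{Ko}. The same is true if $V$ is a divisor that does
not dominate $Y$. In both cases $v$ would have genus zero.

So $v$ is given by a closed point of $\PP^1_{L_0}$. Since $D$ is
ramified at $v$, this point is $y=0$ or $y=\infty$. Hence the residue
field of $v$ is $L_0$, and $Y$ has a nonzero regular $(m-1)$-form. It
pulls back to a nonzero regular form on $Y\times\PP^1$, which is
birational to $X$. This contradicts the hypothesis on $X$.
\end{proof}

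\section{Ramification computation: regular algebras}

We first show that the hypothesis on $X$ in Lemma \ref{lem2.4} is
automatic for regular algebras. Let $A$ be a noetherian PI
Artin-Schelter regular algebra of global dimension $n\geq 3$. By
\cite{StZ}, $A$ is a domain with $\GKdim A=n$, and it is a finitely
generated Cohen-Macaulay module over its center.

A prime affine PI algebra is \emph{homologically homogeneous} if all
its simple modules have the same finite projective dimension.
Stafford and Van den Bergh proved that the center of such an algebra
has rational singularities \cite[Theorem 1.1]{SV}.

\begin{lemma}\label{lem3.1}
Let $A$ be as above, and let $X$ be a smooth projective model of the
center $L$ of $Q_0(A)$. Then $H^0(X,\Omega_X^i)=0$ for all $i>0$.
\end{lemma}

\begin{proof}
The field $L$ can be larger than the function field of $\Proj Z(A)$,
so we pass to a skew group algebra. Write
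$Q=Q_{gr}(A)=D[u^{\pm1};\tau]$ as in \eqref{E1.0.1}. Let $r>0$ be the
degree of a nonzero homogeneous central element. Then $\tau^r$ is
inner, so it fixes $L$.

Let $G\subset\Bbbk^\times$ be the group of $r$th roots of unity, acting
through the grading. Put $\Lambda=A\#G$, with $G$ in degree zero. Let
$e$ be the averaging idempotent of $G$. The elements $u^ieu^{-j}$, for
$0\leq i,j<r$, are matrix units in $Q\#G$, and $e(Q\#G)e\cong Q^{(r)}$.
So $Q\#G$ is prime, and its center is isomorphic to $Z(Q^{(r)})$ as a
graded ring. The degree zero part of this center is $L$.

Let $P$ be a graded Noether normalization of $Z(A)^G$. It is a central
polynomial subring of $\Lambda$ in $n$ variables, and $\Lambda$ is free
of finite rank over it. Inverting the nonzero homogeneous elements of
$P$ turns $\Lambda$ into $Q\#G$. So $\Lambda$ is prime,
$Z':=Z(\Lambda)$ is a connected graded domain, and $\Proj Z'$ has
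function field $L$.

Since $r$ is invertible in $\Bbbk$, the global dimension of $\Lambda$
is $n$. A simple $\Lambda$-module is finite-dimensional, so it has
projective dimension $n$ over $P$. As $\Lambda$ is free over $P$, it
also has projective dimension $n$ over $\Lambda$. Thus $\Lambda$ is
homologically homogeneous, and $Z'$ has rational singularities.

By \cite{Fl}, $Z'$ is Cohen-Macaulay and its top local cohomology
vanishes in nonnegative degrees. Hence $H^i(\Proj Z',\cO)=0$ for $i>0$.
The affine charts of $\Proj Z'$ are quotients of open subsets of
$\operatorname{Spec}Z'$ by $\Bbbk^\times$, so they have rational
singularities by Boutot's theorem \cite{Bo}. Therefore
$H^i(X,\cO_X)=0$ for $i>0$. The assertion follows by Hodge symmetry.
\end{proof}

Lemmas \ref{lem2.4} and \ref{lem3.1} give the following criterion.

\begin{theorem}\label{thm3.2}
Let $A$ be a noetherian PI Artin-Schelter regular algebra of dimension
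at least three. If $Q_0(A)$ is ramified at a prime divisor of positive
genus, then $Q_0(A)$ is not ruled. \hfill\qed
\end{theorem}

A \emph{three-dimensional Sklyanin algebra} is an Artin-Schelter
regular algebra $S$ of dimension three, generated in degree one, whose
point scheme is a smooth curve $E$ of genus one and whose associated
automorphism $\sigma$ of $E$ is a translation. Let $r=\dim S_1$. This
is $3$ in the quadratic case and $2$ in the cubic case. Put $d=6-r$.
We need the following facts from \cite{AS, ATV1, ATV2}.
\begin{enumerate}
\item[(i)] $S_1=H^0(E,\cL)$ for a line bundle $\cL$ of degree $r$, and
$\sigma^d\neq1$. The relations of $S$ are the multilinear forms that
vanish at $(p,\sigma p,\dots,\sigma^{d-2}p)$ for all $p\in E$.
\item[(ii)] There is a central element $g\in S_d$ such that $S/gS$ is
the twisted homogeneous coordinate ring $B(E,\cL,\sigma)$. This is a
domain with graded quotient ring $\Bbbk(E)[u^{\pm1};\sigma]$.
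\item[(iii)] $S$ is a noetherian domain. It is PI if and only if
$\sigma$ has finite order.
\end{enumerate}

\begin{lemma}\label{lem3.3}
If $S$ is a three-dimensional PI Sklyanin algebra, then $D:=Q_0(S)$ is
ramified at a prime divisor of genus one. As a consequence, $D$ is not
ruled.
\end{lemma}

\begin{proof}
By (ii), the $g$-adic order is a valuation on $S$. It induces a
discrete valuation $\nu$ on $D$ with residue field $\Bbbk(E)$. For
$0\neq x\in S_1$, the element $\pi=gx^{-d}$ is a uniformizer of $\nu$.
Since $g$ is central, conjugation by $\pi$ induces $\sigma^{-d}$ on
$\Bbbk(E)$.

Let $L$ be the center of $D$, let $v=\nu|_L$, and let $\bar L$ be the
residue field of $v$. For a valued division algebra that is finite over
its center and has residue characteristic zero, the center of the
residue algebra is Galois over the residue field of the center, and
every element of the Galois group is induced by conjugation
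\cite[Proposition 1.7]{JW}. Here the elements of value zero act
trivially, because $\Bbbk(E)$ is commutative. Therefore
$$\bar L=\Bbbk(E)^{\sigma^d}=\Bbbk(E/\langle\sigma^d\rangle).$$
Since $\sigma^d$ is a translation, $v$ is a prime divisor of genus one.

Suppose that $D$ has an Azumaya $\cO_v$-order $\Lambda$. Its elements
are integral over $\cO_v$, so $\Lambda$ lies in the valuation ring
$\cO_\nu$. An algebra containing an Azumaya algebra is generated by it
and its centralizer. Hence $\cO_\nu=\Lambda(\cO_\nu\cap L)=\Lambda$.
Then the quotient $\Bbbk(E)$ of $\cO_\nu$ is central simple over
$\bar L$, which contradicts $\sigma^d\neq1$. So $D$ is ramified at $v$,
and Theorem \ref{thm3.2} applies.
\end{proof}

Let $M$ be a symmetric $n\times n$ matrix of linear forms in
$y_1,\dots,y_n$. The \emph{graded Clifford algebra} of $M$ is generated
over the central subring $\Bbbk[y_1,\dots,y_n]$ by $x_1,\dots,x_n$,
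subject to
$$x_ix_j+x_jx_i=M_{ij},\qquad \deg x_i=1,\quad \deg y_i=2.$$
For general $M$ it is a noetherian PI Artin-Schelter regular domain of
dimension $n$ \cite{Le}.

\begin{lemma}\label{lem3.4}
Let $S$ be the graded Clifford algebra of a general $M$, with $n\geq3$
odd. Then $D:=Q_0(S)$ is not ruled.
\end{lemma}

\begin{proof}
The algebra $D$ is generated over $L=\Bbbk(\PP^{n-1})$ by the elements
$x_ix_j/y_1$. So it is the even Clifford algebra of the form $M/y_1$.
Since $n$ is odd, $D$ is central over $L$ of degree $2^{(n-1)/2}$. It
extends to an Azumaya algebra on the complement of the hypersurface
$\Delta=\{\det M=0\}$.

The variety of singular symmetric $n\times n$ matrices is a quotient of
an affine space by an orthogonal group. So it is irreducible, and it
has rational singularities by \cite{Bo}. The general linear section
$\Delta$ inherits both properties. Since $\Delta$ has degree $n$ in
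$\PP^{n-1}$, its dualizing sheaf is trivial. Hence $\Delta$ defines a
prime divisor of genus one.

If $D$ were unramified along $\Delta$, then by purity its class would
lie in the Brauer group of $\PP^{n-1}$, which is zero. This is
impossible, as $D$ is a division algebra of degree greater than one.
Now apply Theorem \ref{thm3.2}.
\end{proof}

\section{Application I: automorphism group}

\begin{proof}[Proof of Theorem \ref{thm0.4}(1)]
By Lemma \ref{lem2.1}, $A$ is LND-rigid. Let $\varepsilon$ be the
derivation that multiplies $A_i$ by $i$. Let $\phi\in\Aut(A)$ and put
$\varepsilon'=\phi\varepsilon\phi^{-1}$. This derivation is
diagonalizable, with the same eigenvalues as $\varepsilon$. In
particular, it is locally finite. By Lemma \ref{lem1.2} it is
homogeneous of degree zero, so it commutes with $\varepsilon$.

The simultaneous eigenspaces of $\varepsilon$ and $\varepsilon'$ form a
$\Z^2$-grading of $A$. By Lemma \ref{lem2.2} its support has rank one.
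So $\varepsilon'=c\,\varepsilon$ for some rational number $c>0$.
Comparing the smallest positive eigenvalues gives $c=1$. Thus $\phi$
commutes with $\varepsilon$, which means that $\phi$ is graded.

If $A$ is generated in degrees at most $l$, then $\Aut(A)$ is now a
closed subgroup of $\prod_{i\leq l}\mathrm{GL}(A_i)$. It contains no
copy of the additive group, because $A$ is LND-rigid. So its identity
component is a torus containing $\Bbbk^\times$. A larger torus would
give a $\Z^2$-grading as in Lemma \ref{lem2.2}. Hence the identity
component is $\Bbbk^\times$, and $\Aut(A)/\Bbbk^\times$ is finite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm0.6}(1,3)]
Part (1) follows from Theorem \ref{thm0.4}(1) and Lemmas \ref{lem3.3}
and \ref{lem3.4}.

For part (3), a graded automorphism of $S$ induces an automorphism
$\theta$ of the point scheme $E$ such that $\theta\sigma=\sigma\theta$
and $\theta^*\cL\cong\cL$. Only scalars induce $\theta=1$. By fact (i)
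of Section 3, every such $\theta$ comes from a graded automorphism. So
by part (1), $\Aut(S)/\Bbbk^\times$ is the group of all such $\theta$.

Choose an origin on $E$ and let $\sigma$ be translation by $p$. The
condition $\theta\sigma=\sigma\theta$ says that the linear part of
$\theta$ fixes $p$. The fixed points of a nontrivial group automorphism
of $E$ have order at most $3$. So $\theta$ is a translation. The
translations preserving $\cL$ form the group $E[r]\cong(\Z/(r))^2$.
\end{proof}

\section{Application II: cancellation problem}

\begin{proof}[Proof of Theorems \ref{thm0.4}(2) and \ref{thm0.6}(2)]
If $Q_0(A)$ is not ruled, then $A$ is LND-rigid by Lemma \ref{lem2.1}.
It is therefore cancellative by Lemma \ref{lem1.3}(1). By Lemmas
\ref{lem3.3} and \ref{lem3.4}, this applies to the algebras in Theorem
\ref{thm0.6}.
\end{proof}

The algebras in Theorem \ref{thm0.5} need not be LND-rigid. The key
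point in their case is that a derivation moving the center has a
component of negative degree, and this component splits off a
polynomial variable.

\begin{proof}[Proof of Theorem \ref{thm0.5}]
Suppose that
$$C=A[t_1,\dots,t_d]=B[s_1,\dots,s_d].$$
Put $Z=Z(A)$ and $Z'=Z(B)$, and write $\mathbf t$ and $\mathbf s$ for
the two sets of variables. Taking centers gives
$Z[\mathbf t]=Z'[\mathbf s]$.

The ring $Z$ is a connected graded commutative domain of dimension at
most one. Since $\Bbbk$ is algebraically closed, either $Z=\Bbbk$, or
$Z$ has graded quotient ring $\Bbbk[z^{\pm1}]$ with $z$ homogeneous of
positive degree. In the second case $Z$ is spanned by powers of $z$.
So $Z$ is affine in both cases.

\emph{Case 1: $Z=Z'$.} Let $c_i\in Z$ be the image of $t_i$ under the
map $Z[\mathbf s]\to Z$ that sends each $s_j$ to zero. Its kernel is
generated both by the $s_j$ and by the $t_i-c_i$. Hence
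$$B\cong C/(s_1,\dots,s_d)=C/(t_1-c_1,\dots,t_d-c_d)\cong A.$$

\emph{Case 2: $Z\neq Z'$.} By Lemma \ref{lem1.3}(3), we have
$Z=\Bbbk[z]$ and $Z'\cong\Bbbk[z]$. Since $Z$ is algebraically closed
in $Z[\mathbf t]$, the element $z$ does not lie in $Z'$. So for some
$j$ the derivation $\partial=\partial/\partial s_j$ of $C$ does not
kill $z$. The nonzero element $\partial(z)$ has smaller degree in $s_j$
than $z$ does. Therefore
\begin{equation}\label{E5.0.1}\tag{E5.0.1}
\partial(z)\notin z\,\Bbbk[z,\mathbf t].
\end{equation}

For $a\in A$, write $\partial(a)=\sum_I\delta_I(a)\mathbf t^I$. Each
$\delta_I$ is a derivation of $A$. By \eqref{E5.0.1}, some
$\delta_I(z)\in\Bbbk[z]$ has a nonzero constant term. Take the
homogeneous component of this $\delta_I$ of degree $-\deg z$ and
rescale it. We obtain a derivation $\delta$ of $A$ with $\delta(z)=1$.
It is locally nilpotent because its degree is negative.

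Let $A'=\ker\delta$. Since $z$ is central, Lemma \ref{lem1.1} gives
$A=A'\otimes\Bbbk[z]$. Thus $C=A'\otimes\Bbbk[z,\mathbf t]$, and the
$s_j$ lie in the second factor. It follows that
$$B\cong C/(\mathbf s)\cong
A'\otimes\bigl(\Bbbk[z,\mathbf t]/(\mathbf s)\bigr)\cong
A'\otimes Z'\cong A.$$

This proves the first assertion. The second follows from Lemma
\ref{lem1.3}(2), because the Gelfand-Kirillov dimension of $Z(A)$ is an
integer.
\end{proof}

\section{Algebras that are not cancellative}

Both constructions in this section use the following fact. Let $R$ be a
commutative ring, let $I$ be an ideal, and let $g$ be a unit of $R/I$.
The matrix $\diag(g,g^{-1})$ is a product of elementary matrices over
$R/I$. So it lifts to $\mathrm{SL}_2(R)$, and there is an
$R$-automorphism $\Theta$ of $R[s,t]$ with
\begin{equation}\label{E6.0.1}\tag{E6.0.1}
\Theta(s)\equiv gs,\qquad \Theta(t)\equiv g^{-1}t\pmod{I[s,t]}.
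\end{equation}

Let $D$ be a ruled division algebra that is finite-dimensional over its
center $L$, and suppose that $L$ is finitely generated over $\Bbbk$. By
Lemma \ref{lem2.3}, $D$ is the quotient division ring of
$N=D_0[u^{\pm1};\sigma]$, where $Z(N)=L_0[y^{\pm1}]$ and $L=L_0(y)$.
We set $\deg u=1$.

\begin{lemma}\label{lem6.1}
There is a connected graded subalgebra $C\subset N$, with graded
quotient ring $N$, that has the following properties.
\begin{enumerate}
\item[(1)] The center $Z$ of $C$ is an affine normal domain, and $C$
has a finite $Z$-basis containing $1$.
\item[(2)] There are algebra generators $c_1,\dots,c_l$ of $C$ and a
nonzero homogeneous $\alpha\in Z$ of degree $n\geq2$ such that
$\alpha\in c_iC$ for all $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Z\subset L_0[y]$ be the homogeneous coordinate ring of a
projectively normal model of $L_0$. Its graded quotient ring is
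$L_0[y^{\pm1}]$. Let $1,e_1,\dots,e_w$ be a homogeneous basis of $N$
over $Z(N)$. Choose a nonzero homogeneous $z\in Z$ that clears the
denominators of the structure constants and gives every $ze_i$ positive
degree. Then $C=Z\oplus\bigoplus_iZze_i$ satisfies (1).

Let $c_1,\dots,c_l$ be nonzero homogeneous generators of $C$. Since
$c_i^{-1}\in N$, there are nonzero homogeneous $z_i\in Z$ with
$c_i^{-1}z_i\in C$. Any nonzero homogeneous multiple of
$z_1\cdots z_l$ in $Z$ of degree at least two satisfies (2).
\end{proof}

Let $s$ be a central variable of degree one. For $\beta\in Z$ define
\begin{equation}\label{E6.1.1}\tag{E6.1.1}
p_\beta=s^{n+1}+\beta s,\qquad
R_\beta=Z[p_\beta]+\alpha^3Z[s],\qquad
A_\beta=C\otimes_ZR_\beta\subset C[s].
\end{equation}
The ring $Z[s]$ is free over $Z[p_\beta]$ with basis $1,s,\dots,s^n$.
Hence $R_\beta$ is an affine domain with normalization $Z[s]$. The same
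basis shows that $R_\beta/\alpha^3Z[s]$ contains no nonzero ideal of
$Z[s]/\alpha^3Z[s]$. So the conductor of $R_\beta$ in $Z[s]$ is
$\alpha^3Z[s]$. The algebra $A_\beta$ is an affine noetherian domain
that is a finite module over its center $R_\beta$.

\begin{lemma}\label{lem6.2}
Let $\beta=(1+\alpha)^n\alpha$.
\begin{enumerate}
\item[(1)] $A_\beta[t]\cong A_\alpha[t]$.
\item[(2)] $A_\beta\not\cong A_\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\bar Z=Z/(\alpha^3)$.

(1) The element $g=1+\alpha$ is a unit of $\bar Z$, and
$p_\beta(gs)=g^{n+1}p_\alpha(s)$. Let $\Theta$ be a $Z$-automorphism of
$Z[s,t]$ as in \eqref{E6.0.1}, with $I=(\alpha^3)$. Modulo $\alpha^3$
it maps $\bar Z[p_\beta,t]$ onto $\bar Z[p_\alpha,t]$. The preimages of
these two subrings in $Z[s,t]$ are $R_\beta[t]$ and $R_\alpha[t]$. So
$\Theta$ maps $R_\beta[t]$ onto $R_\alpha[t]$. Now tensor with $C$.

(2) Suppose that $\theta:A_\beta\to A_\alpha$ is an isomorphism, and
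extend it to the quotient division rings. It maps $R_\beta$ onto
$R_\alpha$. So it preserves the normalization $Z[s]$, the conductor
$\alpha^3Z[s]$, and the ring $C[s]=A_\beta Z[s]=A_\alpha Z[s]$. The
units of $Z[s]$ are scalars, so $\theta(\alpha)^3\in\Bbbk^\times\alpha^3$.
Hence $\theta(\alpha)=\lambda\alpha$ for some $\lambda\in\Bbbk^\times$.

By Lemma \ref{lem6.1}(2), each $\theta^{\pm1}(c_i)$ divides $\alpha$ in
the domain $C[s]$, so it has degree zero in $s$. Thus $\theta(C)=C$ and
$\theta(Z)=Z$. It follows that $\theta(s)=\mu s+c$ for some
$\mu\in\Bbbk^\times$ and $c\in Z$.

The image of $\theta(p_\beta)$ in $\bar Z[s]$ lies in
$\bar Z[p_\alpha]$ and has leading term $\mu^{n+1}s^{n+1}$. So there is
a $c'\in Z$ such that
$$(\mu s+c)^{n+1}+\theta(\beta)(\mu s+c)\equiv
\mu^{n+1}(s^{n+1}+\alpha s)+c'\pmod{\alpha^3}.$$
Since $n\geq2$, comparing coefficients of $s^n$ gives $c\equiv0$.
Comparing coefficients of $s$ then gives
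$$\mu^n\alpha\equiv\theta(\beta)=(1+\lambda\alpha)^n\lambda\alpha
\equiv\lambda\alpha+n\lambda^2\alpha^2\pmod{\alpha^3}.$$
This fails in degree $2n$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm0.4}(3)]
Apply the construction to $D=Q_0(A)$. Since $p_\alpha$ is homogeneous,
$A_\alpha$ is a noetherian PI graded domain with
$Q_{gr}(A_\alpha)=Q_{gr}(C[s])$. Therefore
$$Q_0(A_\alpha)=D_0(us^{-1};\sigma)\cong D.$$
By Lemma \ref{lem6.2}, $A_\alpha$ is not cancellative. The
$C$-automorphism $s\mapsto s+\alpha^3$ of $C[s]$ restricts to an
automorphism of $A_\alpha$ that is not graded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm0.3}]
(a) $\Rightarrow$ (b). Suppose that $D=Q_0(A)$ has the form excluded in
(b). Then $D$ is ruled and finite-dimensional over a finitely generated
center of transcendence degree two. As in the last proof, $A_\alpha$ is
a non-cancellative graded domain birational to $A$. Its
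Gelfand-Kirillov dimension is three.

(b) $\Rightarrow$ (a). Let $A'$ be a graded domain of dimension three
that is birational to $A$ and is not cancellative. By Theorem
\ref{thm0.5}, $A'$ is PI. By Theorem \ref{thm0.4}(2), $Q_0(A')$ is
ruled. By Lemma \ref{lem2.3}, $Q_0(A')=D_0(u;\sigma)$ has center
$L_0(y)$, where $D_0$ is finite-dimensional over $L_0$ and $\sigma$
fixes $L_0$. This center has transcendence degree two, so $L_0$ is the
function field of a curve. By Tsen's theorem, $D_0$ is a finite field
extension of $L_0$. Hence $\sigma$ has finite order, which
contradicts (b).
\end{proof}

Finally we prove Theorem \ref{thm0.7}. Let $R=\Bbbk[x,y]$ and
$$h=x^5+y^5+x^3y^3,\qquad J=(h)+(x,y)^7.$$
Let $\rho$ and $\tau$ be the automorphisms of $R$ that send $(x,y)$ to
$(2x,y)$ and to $(x,y-1)$, respectively. Put
$$I_1=J\cap\tau(J),\qquad I_2=\rho(J)\cap\tau(J).$$

\begin{lemma}\label{lem6.3}
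\begin{enumerate}
\item[(1)] An automorphism of $R$ that preserves $J$ has Jacobian
determinant $\pm1$.
\item[(2)] No automorphism of $R$ maps $I_1$ onto $I_2$.
\item[(3)] Some automorphism of $R[t]$ maps $I_1[t]$ onto $I_2[t]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Such an automorphism $\theta$ preserves $(x,y)$, and
$$\theta(h)\equiv(c+\ell)h\pmod{(x,y)^7}$$
for some $c\in\Bbbk^\times$ and some linear form $\ell$. The linear part
of $\theta$ preserves $x^5+y^5$ up to a scalar. So it also preserves
the Hessian, a multiple of $x^3y^3$, up to a scalar. After exchanging
$x$ and $y$ if necessary, the linear part is therefore
$(x,y)\mapsto(ax,by)$ with $a^5=b^5=c$.

The degree six parts of $\theta(x^5+y^5)$ and of $\ell h$ lie in
$(x^4,y^4)$. Comparing coefficients of $x^3y^3$ gives $(ab)^3=c$. Hence
$(ab)^6=c^2=(ab)^5$, and $ab=1$.

(2) Such an automorphism would map $\{J,\tau(J)\}$ onto
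$\{\rho(J),\tau(J)\}$. By part (1), its constant Jacobian determinant
would be both $\pm2$ and $\pm1$.

(3) Apply \eqref{E6.0.1} over $\Bbbk[y]$ to the variables $x,t$. Take
$I=(y^7(y-1)^7)$, and take $g\equiv2$ modulo $y^7$ and $g\equiv1$
modulo $(y-1)^7$. Since $y^7\in J$, the resulting automorphism maps
$J[t]$ onto $\rho(J)[t]$ and preserves $\tau(J)[t]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm0.7}]
Let $W=W^+\oplus W^-$ be the first Weyl algebra, written as the sum of
its even and odd parts. For an ideal $I\subset R$ of finite codimension
put
$$B_I=(R\otimes W^+)\oplus(I\otimes W^-)\subset R\otimes W.$$
This is a subalgebra, and it is a finite module on both sides over the
affine noetherian algebra $R\otimes W^+$. So $B_I$ is an affine
noetherian domain. Its central localization is $\Bbbk(x,y)\otimes W$,
so its center is $R$.

Since $R\otimes W$ is a free $R$-module, it consists of those elements
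of $\Bbbk(x,y)\otimes W$ that are multiplied into $B_I$ by some ideal
of finite codimension in $R$. Moreover, $I$ is the annihilator in $R$
of $(R\otimes W)/B_I$. Hence an isomorphism $B_{I_1}\to B_{I_2}$ would
restrict to an automorphism of $R$ mapping $I_1$ onto $I_2$. By Lemma
\ref{lem6.3}(2), $B_{I_1}\not\cong B_{I_2}$.

On the other hand, tensoring the automorphism of Lemma \ref{lem6.3}(3)
with the identity of $W$ gives $B_{I_1}[t]\cong B_{I_2}[t]$. So
$B_{I_1}$ is not cancellative, although its center $\Bbbk[x,y]$ is
cancellative by \cite{Fu, MS}.
\end{proof}

\end{document}
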